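\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\title{Unknotting sequences for two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\keywords{Unknotting number, Gordian distance, two-bridge knots, Bernhard--Jablan conjecture}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PSL{\mathrm{PSL}_2(\Z)}

\begin{document}

\begin{abstract}
For every $n\geq1$ we give an explicit two-bridge knot of unknotting number $3n$ that needs $4n$ crossing changes if all intermediate knots are required to be two-bridge. It follows that the Bernhard--Jablan conjecture fails for two-bridge knots, hence for prime alternating knots, and that the error can grow linearly in the crossing number. The short unknotting sequences come from comparing two lifts of one shadow, and a Levine--Tristram signature shows that they are minimal. Sequences of two-bridge knots are controlled by a norm on a free group.
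\end{abstract}

\maketitle

\section{Introduction}

The \emph{unknotting number} $u(K)$ of a knot $K$ in $S^3$ is the least number of crossing changes that turn $K$ into the unknot $O$. The least number that turn $K$ into another knot $K'$ is the \emph{Gordian distance} $d_G(K,K')$. Single crossing changes between two-bridge knots are completely understood. Kanenobu and Murakami found the two-bridge knots of unknotting number one \cite{KM}, and Torisu, as well as Darcy and Sumners, found the pairs of two-bridge knots at distance one \cite{Torisu,DS}. This paper asks whether these classifications can be iterated: can a two-bridge knot always be unknotted optimally without leaving the class of two-bridge knots? We count $O$ as a two-bridge knot.

\begin{definition}
Let $K$ be a two-bridge knot. Its \emph{two-bridge unknotting number} $u_2(K)$ is the least $m$ for which there are two-bridge knots $K=J_0,J_1,\dots,J_m=O$ with $d_G(J_{i-1},J_i)=1$ for all $i$.
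\end{definition}

The crossing changes may take place in arbitrary diagrams. Clearly $u(K)\leq u_2(K)$.

Let $K_n$ be the two-bridge knot whose Conway notation consists of $n$ consecutive copies of
\[
35,\ 9,\ 2,\ 4,\ 1,\ 1,\ 9,\ 1,\ 2,\ 2.
\]
It is a prime alternating knot with $66n$ crossings. We determine both of its unknotting numbers.

\begin{theorem}\label{thm:u}
For every $n\geq1$, the unknotting number and the slice genus of $K_n$ are equal to $3n$.
\end{theorem}

\begin{theorem}\label{thm:u2}
For every $n\geq1$, we have $u_2(K_n)=4n$.
\end{theorem}

In particular, every minimal unknotting sequence for $K_n$ contains a knot of bridge number at least three.

The proof of Theorem~\ref{thm:u} resembles Feller's work on Gordian adjacency of torus knots \cite{Feller} in its construction, and follows it in using Levine--Tristram signatures as obstructions. To construct crossing changes, Feller lifts a shadow on a surface by means of a height function, identifies the lift by an isotopy, and counts the crossings at which two lifts disagree. His surface is the torus; ours is a sphere with four holes, which are filled with rational tangles. To obstruct crossing changes where the classical signature is too weak, he uses a Levine--Tristram signature $\sigma_\omega$ with $\omega$ slightly away from $-1$. For $K_n$ the classical signature only gives $u(K_n)\geq 2n$, while $\omega=e^{4\pi i/5}$ gives the exact value. Theorem~\ref{thm:u2} follows from the classification of crossing changes mentioned above and a cancellation argument in a free group.

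Our main motivation is the conjecture of Bernhard and Jablan \cite{Bernhard,Jablan}. Nakanishi and Bleiler had shown that the unknotting number of a two-bridge knot need not be realized within one minimal crossing diagram \cite{Nakanishi,Bleiler}. The conjecture proposes a repair: every nontrivial knot should have a minimal diagram in which some crossing change lowers the unknotting number. Equivalently, $u$ should agree with $u_{BJ}$, the least number of crossing changes needed to unknot when each change is made in a minimal diagram of the current knot.

\begin{corollary}\label{cor:BJ}
For every $n\geq 1$, we have $u_{BJ}(K_n)\geq 4n>3n=u(K_n)$. Infinitely many two-bridge knots have no minimal diagram in which a crossing change lowers the unknotting number.
\end{corollary}

\begin{remark}
For general knots the conjecture was disproved by Brittenham and Hermiller \cite{BH21}, and Lee has since shown that $13n3370$ and $13n1587$ are counterexamples \cite{Lee1,Lee2}. These knots are not alternating. For alternating knots of unknotting number one the conjecture is a theorem of McCoy \cite{McCoy}. The failure of additivity of the unknotting number \cite{BH25,BH26,DKT} gives unexpectedly short unknotting sequences for composite alternating knots. To our knowledge, the conjecture has remained open for prime alternating knots, and no two-bridge knot with $u<u_2$ was known.
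\end{remark}

Section~\ref{sec:lifts} constructs the unknotting sequences. Section~\ref{sec:LTS} computes a signature and proves Theorem~\ref{thm:u}. Theorem~\ref{thm:u2} is proved in Section~\ref{sec:norm}, and Corollary~\ref{cor:BJ} in Section~\ref{sec:minimal}.

\section{Lifts of a shadow and short unknotting sequences}\label{sec:lifts}

We recall some standard facts on rational tangles and two-bridge links, see \cite{Conway} and \cite[Chapter 12]{BZ}. A rational tangle is determined by its fraction in $\Q\cup\{\infty\}$, and we denote it by this fraction. For tangles $T$ and $T'$, we write $T+T'$ for their horizontal sum and $T*T'$ for $T$ stacked above $T'$. The numerator and denominator closures are $N(T)$ and $D(T)$. If one of two rational tangles $r,s$ is an integer, then their sum is rational and the fractions add. If one of them is the reciprocal of an integer, then $r*s$ is rational with fraction $(1/r+1/s)^{-1}$. Continued fractions are written with minus signs,
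\[
[e_1,e_2,\dots,e_m]=e_1-\frac{1}{[e_2,\dots,e_m]},
\]
and $e^{[j]}$ stands for $j$ consecutive entries $e$.

For $\alpha,\beta\in\Q\cup\{\infty\}$, let $K(\alpha,\beta)$ be the numerator closure of the sum of the tangles $-\alpha$ and $\beta$. This is a two-bridge link, and
\begin{equation}\label{eq:invariance}
K(g\alpha,g\beta)=K(\alpha,\beta)\quad\text{for all }g\in\PSL,
\end{equation}
where $g$ acts by M\"obius transformations. The link $K(\infty,\beta)$ is the unknot exactly when $\beta$ is an integer.

For rational tangles $p,q,r,s$, set
\[
L(p,q,r,s)=N\bigl(p+(r*s)+q\bigr).
\]
Adding a full twist to each of the four tangles appears to cost four crossing changes. If the signs are suitably paired, two are enough.

\begin{lemma}\label{lem:twoforfour}
Let $p,q,r,s$ be rational tangles, and define $p'$ and $q'$ by
\[
\frac1{p'}=\frac1p-2\quad\text{and}\quad\frac1{q'}=\frac1q+2.
\]
Then $L(p',q',r,s)$ and $L(p,q,r+2,s-2)$ are related by two crossing changes.
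\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\foreach \shift in {0,7}{
\begin{scope}[xshift=\shift cm]
\draw (-2.4,0.4)--(-0.4,2.4) (2.4,0.4)--(0.4,2.4);
\draw (-2.4,-0.4)--(-0.4,-2.4) (2.4,-0.4)--(0.4,-2.4);
\draw (-0.4,1.6)--(-0.4,-1.6) (0.4,1.6)--(0.4,-1.6);
\draw[fill=black!10] (-2.4,-0.4) rectangle (-1.6,0.4);
\draw[fill=black!10] (1.6,-0.4) rectangle (2.4,0.4);
\draw[fill=black!10] (-0.4,1.6) rectangle (0.4,2.4);
\draw[fill=black!10] (-0.4,-2.4) rectangle (0.4,-1.6);
\node at (-2,0) {$p$}; \node at (2,0) {$q$};
\node at (0,2) {$r$}; \node at (0,-2) {$s$};
\node at (-0.72,1.25) {$F_1$}; \node at (0.74,1.25) {$F_2$};
\end{scope}}
\draw[red] (-1.6,0.4)--(1.6,0.4) (-1.6,-0.4)--(1.6,-0.4);
\node[red] at (1.25,0.68) {$E_1$}; \node[red] at (1.25,-0.7) {$E_2$};
\begin{scope}[xshift=7cm]
\draw[red,rounded corners=6pt] (-1.6,0.4)--(-2.5,1.3)--(-0.7,3)--(0.7,3)--(2.5,1.3)--(1.6,0.4);
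\draw[red,rounded corners=6pt] (-1.6,-0.4)--(-2.5,-1.3)--(-0.7,-3)--(0.7,-3)--(2.5,-1.3)--(1.6,-0.4);
\node[red] at (2.1,2.3) {$E_1$}; \node[red] at (2.1,-2.3) {$E_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: a shadow with four tangles and four undetermined crossings. Right: the arcs $E_1$ and $E_2$ (red) have been moved to the outside.}
\label{fig:shadow}
\end{figure}

\begin{proof}
We show that both links are lifts of the shadow on the left of Figure~\ref{fig:shadow}. A lift will be specified by ordering the arcs $E_1,E_2,F_1,F_2$ by height.

Suppose that each $E_i$ lies either above both $F_1$ and $F_2$ or below both. An arc that lies above the rest of a diagram can be rerouted freely as long as it stays above, and likewise for an arc that lies below. So we may move $E_1$ and $E_2$ to the outside, as on the right of the figure. The result is $N(\hat p+(r*s)+\hat q)$, where $\hat p$ is $p$ with one crossing stacked above it and one below it, and similarly for $\hat q$. Reflection in the vertical axis of the figure exchanges the new crossings at $p$ with those at $q$, so corresponding crossings have opposite handedness.

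If both $E_i$ lie above, the two new crossings at $p$ have opposite handedness. Then $\hat p=p$ and $\hat q=q$, and the lift is $L(p,q,r,s)$. If one $E_i$ lies above and the other below, the two new crossings at $p$ have the same handedness. Then $1/\hat p=1/p\pm2$ and $1/\hat q=1/q\mp2$, and exchanging the heights of $E_1$ and $E_2$ reverses the signs. Thus, for a suitable numbering $\{i,i'\}=\{1,2\}$,
\begin{equation}\label{eq:row}
\text{the lift with }E_i>F_1,F_2>E_{i'}\text{ is }L(p',q',r,s).
\end{equation}

Now move $F_1$ and $F_2$ to the outside instead. The new crossings appear to the left and right of $r$ and $s$. If both $F_j$ lie below, they cancel, and we obtain a second description $D(r*(p+q)*s)$ of the lift $L(p,q,r,s)$. If one $F_j$ lies above and the other below, we obtain $D((r\pm2)*(p+q)*(s\mp2))$, and again both signs occur. Thus, for a suitable numbering $\{j,j'\}=\{1,2\}$,
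\begin{equation}\label{eq:column}
\text{the lift with }F_j>E_1,E_2>F_{j'}\text{ is }L(p,q,r+2,s-2).
\end{equation}
In both \eqref{eq:row} and \eqref{eq:column}, the arc $E_i$ passes over $F_{j'}$, and $F_j$ passes over $E_{i'}$. The two lifts therefore differ only at the other two crossings.
\end{proof}

\begin{prop}\label{prop:three}
For every $\alpha\in\Q\cup\{\infty\}$, three crossing changes turn $K(\alpha,\frac{75}{7})$ into $K(\alpha,\frac{85}{189})$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:twoforfour} with
\[
p'=-\alpha,\qquad q'=10,\qquad r=1,\qquad s=\tfrac52.
\]
Then $q=-\frac{10}{19}$ and $p=-b(\alpha)$, where $b(z)=z/(1-2z)$. The stacks $1*\frac52$ and $3*\frac12$ are rational tangles with fractions $\frac57$ and $\frac37$. Hence two crossing changes turn
\[
K(\alpha,\tfrac{75}7)=N(p'+\tfrac57+q')\quad\text{into}\quad N(p+\tfrac37+q).
\]
We have $\frac37=[1,2,4]$. One crossing change in the twist region with two crossings replaces this tangle by $[1,0,4]=5$. The resulting link is
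\[
N(p+5+q)=K(b(\alpha),\tfrac{85}{19})=K(\alpha,\tfrac{85}{189}),
\]
where the last equality is \eqref{eq:invariance}.
\end{proof}

\begin{remark}
We were led to this construction by the unknotting sequence for $3_1\#10_6$ of Brittenham and Hermiller \cite{BH26} and its extension to a family by Dranowski, Kabkov and Tubbenhauer \cite{DKT}. The change from $\frac37$ to an integer tangle already occurs there, up to mirror image and twisting. Lemma~\ref{lem:twoforfour} was suggested by the symmetries of Dehn fillings of the minimally twisted four-chain link \cite{MPR}. Our proofs do not depend on these papers.
\end{remark}

To iterate Proposition~\ref{prop:three}, we describe $K_n$ using the M\"obius transformations
\[
a(z)=z+2,\qquad b(z)=\frac{z}{1-2z},\qquad c=ab.
\]
Up to mirror image, $K_n$ is the numerator closure of the continued fraction formed by $n$ copies of $(35,-9,2,-4,1,-1,9,-1,2,-2)$. Mirroring does not affect any of our statements. Apply the identity $[\dots,x,-j,y,\dots]=[\dots,x+1,2^{[j-1]},y+1,\dots]$ at the entries $-9$ and $-4$, and its negative at the entry $9$. This gives $K_n=N([B,\dots,B])$ with $n$ copies of the block
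\begin{equation}\label{eq:block}
B=\bigl(36,\ 2^{[8]},\ 4,\ 2^{[4]},\ (-2)^{[10]},\ 2,\ -2\bigr).
\end{equation}
Put
\begin{equation}\label{eq:h}
h=(ab)^4\,a\,(ab)^2\,a\,(ab)^{-5}\,b\,a^{-1}=c^5\,b^{-1}c^3\,b^{-1}c^{-5}\,b^2c^{-1}.
\end{equation}
Since $a^ib^j(z)=[2i,2j,z]$, we have $(b^{18}h)^n(0)=[0,B,\dots,B]$. Applying \eqref{eq:invariance} to $z\mapsto-1/z$ yields
\begin{equation}\label{eq:Kn}
K_n=K\bigl(\infty,(b^{18}h)^n(0)\bigr).
\end{equation}
This also holds for $n=0$ if we set $K_0=O$.

\begin{corollary}\label{cor:upper}
For every $n\geq1$, we have $d_G(K_n,K_{n-1})\leq3$.
\end{corollary}

\begin{proof}
We evaluate $h(0)=[2^{[8]},4,2^{[4]},(-2)^{[10]},2,-2]$ from the right. Prefixing an entry $2$ to a continued fraction $z$ adds $1$ to $1/(z-1)$, and prefixing $-2$ subtracts $1$ from $1/(z+1)$. Starting with $[2,-2]$, the successive groups of entries give
\[
\frac52,\qquad-\frac{75}{68},\qquad\frac{647}{504},\qquad\frac{2084}{647},\qquad h(0)=\frac{13580}{12143}.
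\]
The matrix
$\left(\begin{smallmatrix}-76&85\\-169&189\end{smallmatrix}\right)$
has determinant $1$ and sends $h(0)$ to $\frac{75}7$ and $0$ to $\frac{85}{189}$. By \eqref{eq:invariance} and Proposition~\ref{prop:three}, three crossing changes turn $K(\alpha,h(0))$ into $K(\alpha,0)$, for every $\alpha$. Take $\alpha=g^{-1}(\infty)$ with $g=(b^{18}h)^{n-1}b^{18}$. As $b$ fixes $0$, the two knots are $K_n$ and $K_{n-1}$.
\end{proof}

\section{Levine--Tristram signatures and proof of Theorem~\ref{thm:u}}\label{sec:LTS}

Let $V$ be a Seifert matrix of a knot $K$, and let $\omega\neq1$ be a complex number of modulus one. The \emph{Levine--Tristram signature} $\sigma_\omega(K)$ is the signature of the Hermitian matrix $(1-\omega)V+(1-\overline\omega)V^t$ \cite{Levine,Tristram}. If $\omega$ is a root of unity of prime order, then
\begin{equation}\label{eq:tristram}
\tfrac12|\sigma_\omega(K)|\leq g_s(K)\leq u(K),
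\end{equation}
where $g_s$ is the slice genus \cite{Tristram}.

\begin{prop}\label{prop:signature}
For $\omega=e^{4\pi i/5}$, we have $|\sigma_\omega(K_n)|=6n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
Corollary~\ref{cor:upper} gives $u(K_n)\leq3n$. Proposition~\ref{prop:signature} and \eqref{eq:tristram} give $3n\leq g_s(K_n)\leq u(K_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signature}]
A knot $N([e_1,\dots,e_m])$ with all $e_i$ even bounds a linear plumbing of twisted annuli. Up to mirror image, it has a Seifert matrix with diagonal entries $e_i/2$, entries $1$ directly above the diagonal, and zeros elsewhere \cite[Chapter 12]{BZ}. Set
\[
\varphi=\frac{\pi}{10}\quad\text{and}\quad x=|1-\omega|=2\cos\varphi .
\]
After division by $x$ and conjugation by a diagonal unitary matrix, the Hermitian matrix becomes tridiagonal with diagonal entries $xe_i/2$ and neighboring entries $1$. We diagonalize it starting from the last entry. If the previous pivot is $d$, then an entry $e$ produces the pivot $xe/2-1/d$; initially $d=\infty$. Provided no pivot vanishes, the signature is the sum of the signs of the pivots. The proposition thus follows by applying the next claim $n$ times.

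\begin{claim}
Starting from any $d\in(0,\infty]$, the block $B$ of \eqref{eq:block} produces $16$ positive and $10$ negative pivots, and the last pivot is positive.
\end{claim}

To prove the claim, let $f(d)=x-1/d$ and $\delta(\theta)=\sin(\theta+\varphi)/\sin\theta$. The function $\delta$ has period $\pi=10\varphi$ and satisfies $f(\delta(\theta))=\delta(\theta+\varphi)$. In particular, $f^{10}$ is the identity. On $(0,\pi)$ the function $\delta$ decreases from $+\infty$ to $-\infty$, with
\[
\delta(\varphi)=x,\qquad\delta(5\varphi)=\frac x2,\qquad\delta(9\varphi)=0.
\]
We read $B$ from right to left.
\begin{enumerate}
\item The entry $-2$ gives $-x-1/d<0$. The next entry $2$ then gives a pivot $d_1>x$.
\item Along the ten entries $-2$, the negative of the pivot is transformed by $f$. We have $-d_1=\delta(\theta)$ with $\theta\in(-\varphi,0)$, so the next nine values of $\delta$ are positive. We get nine negative pivots, followed by $d_1$ again.
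\item Now write $d_1=\delta(\theta)$ with $\theta\in(0,\varphi)$. The four entries $2$ give positive pivots, and the last of them exceeds $\delta(5\varphi)=x/2$.
\item The entry $4$ gives a pivot $d_2>2x-2/x$. Since $x^2>3$, we have $d_2>x+1/x$.
\item As $d_2=\delta(\theta)$ with $\theta\in(0,\varphi)$, the eight entries $2$ give positive pivots. The last one is $d_3=f^{-2}(d_2)$, so
\[
\frac1{d_3}=x+\frac1{d_2-x}<2x.
\]
\item The entry $36$ gives $18x-1/d_3>0$.
\end{enumerate}
The number of positive pivots is $1+1+4+1+8+1=16$, and the number of negative pivots is $1+9=10$.
\end{proof}

\section{A norm on a free group and proof of Theorem~\ref{thm:u2}}\label{sec:norm}

We first translate $u_2$ into group theory. A \emph{full twist} is an element of $\PSL$ that is conjugate to $a^{\pm1}$. Up to sign, it acts on $\Z^2$ by $v\mapsto v\pm2\det(v,w)\,w$ for a primitive vector $w$. In these terms the classification of crossing changes between two-bridge knots reads as follows.

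\begin{theorem}[\cite{Torisu}, see also \cite{DS,KM}]\label{thm:torisu}
Let $K(\infty,\beta)$ be a knot. A two-bridge knot has Gordian distance at most one from $K(\infty,\beta)$ if and only if it equals $K(\infty,\tau(\beta))$ for some full twist $\tau$.
\end{theorem}

Let $\Gamma\subset\PSL$ be the principal congruence subgroup of level two. It is free on $a$ and $b$, so any two of $a,b,c$ form a basis. It has three orbits on $\Q\cup\{\infty\}$, distinguished by the parities of numerator and denominator. They are represented by $\infty$, $0$ and $1$, whose stabilizers are generated by $a$, $b$ and $c$. The full twists are therefore exactly the conjugates in $\Gamma$ of $a^{\pm1}$, $b^{\pm1}$ and $c^{\pm1}$.

\begin{definition}
For $g\in\Gamma$, let $\|g\|$ be the least number of full twists whose product is $g$.
\end{definition}

This norm is invariant under conjugation and inversion. In a basis consisting of two of $a,b,c$, each of the three elements contains each basis letter at most once. Hence the exponent sum of a basis letter in $g$ is at most $\|g\|$ in absolute value.

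\begin{lemma}\label{lem:translate}
For $g\in\Gamma$, we have $u_2\bigl(K(\infty,g(0))\bigr)=\min_{l,m\in\Z}\|a^l g\,b^m\|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:torisu}, the left-hand side is the least norm of an element $\gamma\in\Gamma$ such that $\gamma g(0)$ is an integer. This integer lies in the orbit of $0$, so it equals $a^{-l}(0)$ for some $l$. The condition is thus equivalent to $\gamma g=a^{-l}b^{-m}$ for some $l,m\in\Z$. Then $\gamma^{-1}=g\,b^ma^l$, which is conjugate to $a^lg\,b^m$.
\end{proof}

Lower bounds for the norm come from the next lemma. It is a version of the standard cancellation argument for conjugation-invariant norms on free groups, compare \cite{BGKM}.

\begin{lemma}\label{lem:pairing}
Fix a basis consisting of two of $a,b,c$, and let $t$ be one of its letters. Let $w$ be a cyclic word in this basis, not necessarily reduced. Then all but at most $\|w\|$ of the letters $t^{\pm1}$ of $w$ can be matched in disjoint pairs with the following property. Each pair consists of a letter $t$ and a letter $t^{-1}$, and if $w=t\,w_1\,t^{-1}w_2$ displays the pair, then
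\[
\|w_1\|+\|w_2\|\leq\|w\|.
\]
\end{lemma}

\begin{proof}
Let $k=\|w\|$, and identify $\Gamma$ with the fundamental group of a wedge of two circles labeled by the basis. A factorization of $w$ into $k$ full twists gives a map from a disk with $k$ holes to this wedge. The outer boundary reads $w$, and the boundary of each hole reads one of $a^{\pm1},b^{\pm1},c^{\pm1}$, so it contains $t^{\pm1}$ at most once.

Make the map transverse to the midpoint of the circle $t$, keeping it fixed on the boundary. The preimage of the midpoint is a cooriented $1$-manifold whose endpoints correspond to the letters $t^{\pm1}$ on the boundary. At most $k$ of its arcs have an endpoint on a hole. Every other arc joins two letters of $w$, and the coorientation shows that they have opposite exponents. These are our pairs.

Cut along one such arc. The map is constant on it, so we obtain maps of two disks with $k_1$ and $k_2$ holes, where $k_1+k_2=k$, whose outer boundaries are freely homotopic to $w_1$ and $w_2$. Thus $\|w_1\|\leq k_1$ and $\|w_2\|\leq k_2$.
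\end{proof}

We apply this first to a single copy of $h$.

\begin{lemma}\label{lem:oneblock}
For every $i\in\Z$, we have $\|h\,b^i\|\geq4$.
\end{lemma}

\begin{proof}
We use the basis $b,c$, in which $a=cb^{-1}$. Suppose that the word
\[
w=c^5\,b^{-1}c^3\,b^{-1}c^{-5}\,b^2c^{-1}b^i
\]
has norm at most $3$, and apply Lemma~\ref{lem:pairing} with $t=c$. Of the first five letters of $w$, at most three are unmatched and at most one is matched with the last letter $c^{-1}$. So one of them is matched with a letter of $c^{-5}$. Up to conjugation, the two words determined by this pair are
\[
w_1=c^{-j}\,b^{-1}c^3\,b^{-1}\quad\text{and}\quad w_2=c^{j}\,b^2c^{-1}b^i
\]
for some $j\in\Z$, and $\|w_1\|+\|w_2\|\leq3$. The exponent sum of $b$ gives $\|w_1\|\geq2$, so $\|w_2\|\leq1$.

If $i=0$, the exponent sum of $b$ in $w_2$ is $2$, which is impossible. If $i\neq0$ and $j\neq0$, then $w_2$ is cyclically reduced of length at least $5$. This is impossible as well, because full twists have cyclically reduced length at most $2$. Hence $j=0$. Now the exponent sums of $c$ give $\|w_1\|\geq3$ and $\|w_2\|\geq1$, a contradiction.
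\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u2}]
By \eqref{eq:Kn} and Lemma~\ref{lem:translate}, the number $u_2(K_n)$ is the least norm of a word
\[
w=a^l\,(b^{18}h)^n\,b^m\qquad\text{with }l,m\in\Z.
\]

Deleting a factor $a^{\pm1}$ or $c^{\pm1}$ from a product amounts to multiplication by a full twist. Deleting the three displayed factors $a^{\pm1}$ from $h=c^4a\,c^2a\,c^{-5}b\,a^{-1}$ leaves $cb$, and one more deletion leaves $b$. Taking $l=0$ and $m=-19n$, we get $u_2(K_n)\leq4n$.

We prove by induction on $n$ that $\|w\|\geq4n$ for all $l$ and $m$. Suppose that $\|w\|\leq4n-1$. Write $w$ in the basis $a,b$, using the first expression for $h$ in \eqref{eq:h}, and apply Lemma~\ref{lem:pairing} with $t=b$. We call the $n$ displayed factors $b^{18}$ \emph{runs}. Each copy of $h$ contains five letters $b^{-1}$, and any other letter $b^{-1}$ of $w$ lies in the final factor $b^m$. Consequently, all but at most $(4n-1)+5n=9n-1$ letters of the runs are matched with letters of $b^m$.

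If $n=1$, some letter of the only run is matched with a letter of $b^m$. The word $w_1$ between the two is conjugate to $h\,b^i$ for some $i$. So $\|w\|\geq4$ by Lemma~\ref{lem:oneblock}, a contradiction.

If $n\geq2$, the runs other than the first contain $18(n-1)\geq9n$ letters. So, for some $j$ with $2\leq j\leq n$, a letter of the $j$th run is matched with a letter of $b^m$. Up to conjugation, the two words determined by this pair are
\[
w_1=(b^{18}h)^{n-j+1}\,b^{m_1}\quad\text{and}\quad w_2=a^l\,(b^{18}h)^{j-1}\,b^{m_2}
\]
for some integers $m_1$ and $m_2$. The induction hypothesis applies to both. Hence $\|w\|\geq4(n-j+1)+4(j-1)=4n$, again a contradiction.
\end{proof}

\section{Crossing changes in minimal diagrams}\label{sec:minimal}

We finish by comparing $u_2$ with $u_{BJ}$. The link between them is the following well-known consequence of the Tait conjectures.

\begin{lemma}\label{lem:minimal}
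A crossing change in a minimal diagram of a two-bridge knot produces a two-bridge knot.
\end{lemma}

\begin{proof}
A nontrivial two-bridge knot is prime and has a reduced alternating four-plat diagram. Every minimal diagram of a prime alternating knot is reduced and alternating \cite{Kauffman,Murasugi,Thistlethwaite}, and any two such diagrams are related by flypes \cite{MT}. A flype induces a bijection of crossings under which corresponding crossing changes give the same knot. So it suffices to change a crossing in the four-plat diagram, and the result is again a four-plat.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BJ}]
Lemma~\ref{lem:minimal} shows that $u_{BJ}\geq u_2$ on two-bridge knots. The first assertion now follows from Theorems~\ref{thm:u} and~\ref{thm:u2}.

Starting from $K_n$, make crossing changes in minimal diagrams that lower the unknotting number, for as long as this is possible. The process stops after some number $j$ of steps at a knot $J_n$. By Lemma~\ref{lem:minimal}, all knots along the way are two-bridge. Therefore
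\[
u(J_n)=3n-j\quad\text{and}\quad u_2(J_n)\geq4n-j.
\]
Since $u_2(J_n)-u(J_n)\geq n$, the knots $J_n$ are nontrivial, and infinitely many of them are distinct. By construction, no crossing change in a minimal diagram of $J_n$ lowers its unknotting number.
\end{proof}

\begin{remark}
The knots $K_n$ are explicit counterexamples to the equality $u=u_{BJ}$, but we have not identified the knots $J_n$. As $u$ and $u_2$ agree on two-bridge knots with $u\leq1$, the knot $J_1$ is either $K_1$ itself or arises from one crossing change in the alternating four-plat diagram of $K_1$. We do not know which case occurs.
\end{remark}

\end{document}
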